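\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{MainTh}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}

\begin{document}

\title[Extrinsic Tame Filling Functions]{Extrinsic Tame Filling Functions are Not Computably Bounded by Diameter Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes proved that the optimal intrinsic tame filling function of a finitely presented group is equivalent to its intrinsic diameter function, and left the extrinsic case open. We show that the extrinsic statement fails even for tame combable groups, and by a margin that no computable function bounds. There is a finitely presented group with polynomially bounded Dehn function that has a finite-valued extrinsic tame filling function but no computable one. There are also infinitely many groups that share the same Dehn function and the same diameter functions and are told apart by their extrinsic tame filling functions.

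\bigskip

\noindent 2020 Mathematics Subject Classification: 20F65; 20F06, 20F10.

\bigskip

\noindent Key words: Tame filling functions, tame combings, isodiametric functions, Bestvina--Brady groups.
\end{abstract}

\maketitle

\section{Introduction}

A filling function records how some feature of van Kampen diagrams grows with the length of the boundary word. Area gives the Dehn function. Diameter gives two functions: an intrinsic one, in which distance is measured in the diagram, and an extrinsic one, in which it is measured in the Cayley graph. Up to a standard equivalence these are quasi-isometry invariants; see \cite{Riley}. Extrinsic diameter never exceeds intrinsic diameter, and Bridson and Riley \cite{BR} showed that it can be much smaller.

Brittenham and Hermiller \cite{BH} introduced tame filling functions in order to obtain finer invariants. One sweeps out a diagram by a continuous family of paths from the basepoint to the boundary. One then asks for a function $f$, the same for all words, such that a path that has been farther than $f(n)$ from the basepoint never comes back within distance $n$. Again there is an intrinsic and an extrinsic version, and each bounds the corresponding diameter function from above.

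The extrinsic version has the longer history. It is shown in \cite{BH} to be equivalent to the radial tame combing function of Hermiller and Meier \cite{HM}, and a group that has such a function is tame combable in the sense of Mihalik and Tschantz \cite{MT}. Almost convex groups and Thompson's group $F$ have linear extrinsic tame filling functions \cite{HM,CHST}. Algorithmically stackable groups, including all groups with a finite complete rewriting system, have computable ones \cite{BH}.

Hayes \cite{Hayes} proved that the intrinsic version gives no new invariant: there is always an intrinsic tame filling function equivalent to the intrinsic diameter function. He left open whether the extrinsic tame filling functions of a group can all grow strictly faster than its extrinsic diameter function. The evidence for this in \cite{BH} and \cite{Hayes} is Tschantz's conjecture that some finitely presented group is not tame combable. Such a group has no extrinsic tame filling function at all, so the conjecture says nothing about the growth of these functions where they exist. We show that their growth is not controlled by the classical filling functions in any computable way. All functions in this paper are finite-valued.

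\begin{MainTh}
There is an integer $d$ with the following properties.
\begin{enumerate}
\item There is a finitely presented group with Dehn function $\preceq n^d$ that has an extrinsic tame filling function, but has none that is bounded above by a computable function.
\item For every computable $\varphi:\N\to\N$ there is a finitely presented group with Dehn function $\preceq n^d$ that has a computable extrinsic tame filling function, and all of whose extrinsic tame filling functions $f$ satisfy $\varphi\preceq f$.
\end{enumerate}
\end{MainTh}

Both diameter functions are $\preceq$ the Dehn function, so this answers Hayes's question using tame combable groups. By his theorem, these groups have polynomially bounded intrinsic tame filling functions. Thus extrinsic tameness can be arbitrarily worse than intrinsic tameness, which is the reverse of what happens for diameter. The group in (1) is tame combable and has polynomially bounded Dehn function, yet it is not quasi-isometric to any algorithmically stackable group. Finally, Corollary~\ref{family} shows that extrinsic tame filling functions do what they were designed to do: they distinguish infinitely many groups whose Dehn functions and diameter functions agree.

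The proof rests on puncturing the Cayley complex. If two 2-cells near the identity are removed, then a tame filling function bounds the lengths of the loops needed to generate the fundamental group of what remains. We start with a Bestvina--Brady group in which removing two distant 2-cells leaves a free group of rank two. We join these cells by a long path that winds around both, so that the two meridians, when connected along this path, generate a proper subgroup. We then make the endpoints of the path close together by amalgamating with a second group. All short loops now lie in the proper subgroup. If this is done at a sufficiently sparse set of scales, the shortcuts do not interact and the Dehn function stays polynomially bounded. The use of amalgams to create shortcuts follows \cite{BR}, and our upper bounds adapt arguments from \cite{MT} and \cite{BM}.

Section 2 contains definitions and the results that we quote. In Section 3, we bound extrinsic tame filling functions from below and from above in terms of complements in the Cayley complex. In Section 4, we construct the Bestvina--Brady group and the winding paths. In Section 5, we add the shortcuts and bound the Dehn function. Section 6 completes the proof of Theorem~\ref{main}, and Section 7 describes what our method leaves open.

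\section{Preliminary Definitions and Notation}

All presentations are finite, and no generator represents the identity. As in \cite{BH}, relators need not be freely reduced. The \emph{Cayley complex} $X$ is the universal cover of the presentation complex, based at the vertex $1$. Write $|g|$ or $|g|_G$ for word length, $V(r)$ for the set of vertices of length at most $r$, and $X(r)$ for the largest subcomplex with vertex set $V(r)$. If $K$ is a set of open 2-cells, $X\setminus K$ is the subcomplex obtained by deleting them. If $F$ is a set of vertices, $X-F$ is the largest subcomplex disjoint from $F$.

For functions $f$ and $g$, write $f\preceq g$ if $f(n)\le cg(cn+c)+cn+c$ for some constant $c$ and all $n$. They are \emph{equivalent} if also $g\preceq f$.

The \emph{coarse distance} $\tilde d(p)\in\N[\frac14]$ from $1$ to a point $p\in X$ is $|p|$ if $p$ is a vertex. On an open edge it is $\frac12$ more than the smaller value at the endpoints, and on an open 2-cell it is $\frac14$ less than the largest value on the boundary edges. We use only that $\tilde d(p)$ differs by at most $1$ from the greatest length of a vertex of the open cell containing $p$.

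A van Kampen diagram $\Delta$ with basepoint $*$ has a label-preserving map $\pi_\Delta:\Delta\to X$ with $\pi_\Delta(*)=1$. A \emph{1-combing} of $\Delta$ is a continuous map $\Psi:\partial\Delta\times[0,1]\to\Delta$ such that $\Psi(p,0)=*$, $\Psi(p,1)=p$ and $\Psi(*,t)=*$, and such that the paths $\Psi(p,\cdot)$ to vertices $p$ lie in the 1-skeleton.

\begin{Def}
A non-decreasing function $f:\N[\frac14]\to\N[\frac14]$ is an \emph{extrinsic tame filling function} if every word representing the identity has a van Kampen diagram $\Delta$ with a 1-combing $\Psi$ such that
$$\tilde d\big(\pi_\Delta\Psi(p,s)\big)\le f\big(\tilde d(\pi_\Delta\Psi(p,t))\big)\qquad\text{for all } p\in\partial\Delta \text{ and } s\le t.$$
\end{Def}

If $f$ is such a function for one presentation, then every presentation of a quasi-isometric group has one equivalent to $f$ \cite[Th.~6.1]{BH}. Any non-decreasing function above an extrinsic tame filling function is another one. So the statements in Theorem~\ref{main} do not depend on presentations.

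Suppose that a presentation complex is a union $Y_1\cup Y_2$, where $Y_1\cap Y_2$ is a rose (possibly a point) that is $\pi_1$-injective in both $Y_i$. We say that it \emph{splits along a rose}. Then $X$ is a union of copies of the universal covers of the $Y_i$, the \emph{vertex spaces}, glued in the pattern of the Bass--Serre tree along disjoint trees, the \emph{edge spaces}. Each vertex of $X$ lies in one edge space and in the two vertex spaces containing it.

Say that a complex is \emph{grown from} a subcomplex $X'$ if it is obtained from $X'$ in finitely many steps, each of which attaches disjoint simply connected complexes along trees. In a splitting along a rose, $X$ is grown in one step from any connected union of vertex spaces. If $X$ is grown from $X'$ and $K$ is a set of open 2-cells of $X'$, then by van Kampen's theorem inclusion induces an isomorphism
\begin{equation}\label{grown}
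\pi_1(X'\setminus K)\cong\pi_1(X\setminus K).
\end{equation}

For a finite flag complex $L$, let $A_L$ be the right-angled Artin group on the vertices of $L$, with word length $\|\cdot\|$. A full subcomplex $L'$ gives a subgroup $A_{L'}\le A_L$, and geodesic words for its elements use only vertices of $L'$. The \emph{height} homomorphism $A_L\to\Z$ sends each vertex to $1$, and its kernel is the Bestvina--Brady group $H_L$ \cite{BB}.

Suppose that $L$ is simply connected. By \cite{DL}, $H_L$ has a presentation with a generator $vw^{-1}$ for each edge $(v,w)$, the reversed edge giving the inverse, and two relators $e_1e_2e_3$ and $e_1^{-1}e_2^{-1}e_3^{-1}$ for each triangle with boundary $e_1e_2e_3$. Let $Y_L$ be the presentation complex and $X_L$ the Cayley complex. If $L$ is a single triangle, $X_L$ is the plane tiled by equilateral triangles. We need the following two theorems.

\begin{Th}[Dison \cite{Dison}]\label{dison}
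If $L$ is simply connected, the Dehn function of $H_L$ is $\preceq n^4$.
\end{Th}

\begin{Th}[Birget--Ol'shanskii--Rips--Sapir {\cite[Th.~1.1]{BORS}}]\label{bors}
If the word problem of a finitely generated group is solvable by a non-deterministic Turing machine in time $T(n)$, with $T^4$ superadditive, then the group is an undistorted subgroup of a finitely presented group with Dehn function $\preceq n^2T(n^2)^4$.
\end{Th}

\section{Complements in the Cayley Complex}

Our lower bounds all come from the following lemma.

\begin{Lemma}\label{short loops}
Let $f$ be an extrinsic tame filling function, and let $K$ be a set of open 2-cells of $X(r)$. Then $\pi_1(X\setminus K,1)$ is generated by edge loops of length at most $2f(r+1)+3$.
\end{Lemma}

\begin{proof}
Take an edge loop at $1$, and take a diagram $\Delta\subset\R^2$ and a 1-combing $\Psi$ for its label as in the definition. Let $K'$ be the set of open 2-cells of $\Delta$ that map to cells of $K$. The boundary circuit winds once around each point of a cell of $K'$, and $\Psi$ contracts this circuit, so each such point lies on a combing path. Hence each cell of $K'$ is joined to $*$ by a path on whose image $\tilde d\le f(r+1)$.

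Let $\Gamma$ be the union of $*$ and the 1-skeleta of the closures of all open cells met by these paths. It is a connected plane graph that contains the boundaries of the cells of $K'$, and it maps into $X(f(r+1)+1)$. The bounded regions of $\R^2\setminus\Gamma$ are open discs, among which are the cells of $K'$, and the unbounded region is an open collar. So $\pi_1(\Gamma)\to\pi_1(\R^2\setminus K')$ is onto. Since $\R^2\setminus K'$ deformation retracts to $\Delta\setminus K'$, the boundary circuit is homotopic in $\Delta\setminus K'$ to a loop in $\Gamma$.

Thus the given loop is homotopic in $X\setminus K$ to an edge loop in $X(f(r+1)+1)$. Joining each of its vertices to $1$ by a geodesic writes it as a product of loops of the required length.
\end{proof}

For upper bounds we use a form of the condition of Tucker \cite{Tucker}, which Mihalik and Tschantz \cite{MT} proved equivalent to tame combability. We give proofs because we need van Kampen diagrams and computable bounds.

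\begin{Def}
A finite connected subcomplex $Q\subset X$ \emph{absorbs} a finite set $F$ of vertices if $Q$ contains $F$ and all edges meeting $F$, and every edge path in $X-F$ with endpoints in $Q$ is homotopic in $X-F$, relative to its endpoints, to an edge path in $Q$. The complex $X$ is \emph{Tucker} if for each $r$ there is an $R$ such that $X(R)$ absorbs $V(r)$. It is \emph{effectively Tucker} if $R$ can be taken to be a computable function of $r$.
\end{Def}

If $Q$ absorbs $F$, then it absorbs each subset of $F$: cut a path at the edges that meet $F$. Also, every finite connected $Q'\supset Q$ absorbs $F$, since each vertex of $Q'-F$ is joined to $Q$ by a path in $Q'-F$.

\begin{Prop}\label{upper}
If $X$ is Tucker, then the group has an extrinsic tame filling function. If $X$ is effectively Tucker and the word problem is solvable, then it has a computable one.
\end{Prop}

\begin{proof}
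Choose $0=r_0<r_1<\cdots$ such that $r_{k+1}\ge r_k+2$ and $X(r_{k+1})$ absorbs $V(r_k)$. A \emph{move} on an edge loop replaces a subpath $a$ by $au$, or the reverse, where $a$ is an edge and $u$ is a backtrack or the boundary of a 2-cell. We claim that there are integers $E_0\le E_1\le\cdots$ such that every edge loop at $1$ in $X(r_{k+2})$ can be changed into one in $X(r_{k+1})$ by moves involving only vertices of $V(E_k)\setminus V(r_k)$.

For each vertex $v$, fix a shortest path $\alpha_v$ from $v$ to $V(r_{k+1})$. Insert $\alpha_v\alpha_v^{-1}$ at each vertex $v$ of the loop. The loop now consists of edges of $X(r_{k+1})$ and paths $\alpha_v^{-1}e\alpha_{v'}$, where $e$ is an edge of $X(r_{k+2})$ outside $X(r_{k+1})$. There are finitely many such paths. For each, fix a finite sequence of insertions and deletions of loops $u$, inside $X-V(r_k)$, that carries it into $X(r_{k+1})$. The edge preceding such a path in the loop ends at a vertex of length $r_{k+1}$, so it too avoids $V(r_k)$. All these changes are therefore moves of the required kind once $E_k$ is large enough. This proves the claim. We also take $E_0$ so large that loops in $X(r_1)$ are null-homotopic in $X(E_0)$.

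Add to the presentation all non-empty null words up to a length large enough that every move is the application of one relator. Given an edge loop $w$ at $1$, the claim gives loops $w=w_m,w_{m-1},\dots,w_0$ with $w_k$ in $X(r_{k+1})$. By van Kampen's lemma, $w_0$ has a diagram $D_0$ that maps into $X(E_0)$. Now perform the moves in reverse. For each, attach a 2-cell in the unbounded region of the plane along the old subpath, so that the new subpath is a new arc of the boundary. This gives diagrams $D_0\subset D_1\subset\dots\subset D_m$, where $D_k$ is a diagram for $w_k$ whose vertices map into $V(E_k)$. No cell of $D_{k+1}$ outside $D_k$ has a vertex mapping into $V(r_k)$.

Each $D_{k+1}$ collapses to $D_k$, and $D_0$, being planar and contractible, collapses to $*$. Running these collapses backwards gives a 1-combing of $D_m$ in which every point preceding a point of $D_k$ lies in $D_k$. Given $n$, let $k$ be least with $r_k\ge n+1$. Every point whose image has coarse distance at most $n$ lies in $D_k$, so $f(n)=E_k+1$ is an extrinsic tame filling function. Under the effective hypotheses the $r_k$ are computable, and suitable $E_k$ can be found by exhaustive search.
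\end{proof}

The triangulated plane is effectively Tucker, since $X-V(r)$ deformation retracts to the hexagon of radius $r+1$. The next two lemmas supply all the other examples that we need. Their analogues for the QSF property are due to Brick and Mihalik \cite{BM}.

\begin{Lemma}\label{product}
For every finitely presented group $P$, the Cayley complex of the product presentation of $P\times\Z$ is effectively Tucker.
\end{Lemma}

\begin{proof}
This complex is the 2-skeleton of $X\times\R$, where $X$ is the Cayley complex of $P$. Let $F=V(r)\times\{-r,\dots,r\}$, and let $Q$ be the 2-skeleton of $X(r+1)\times[-r-1,r+1]$. Take a path that avoids $F$ and has endpoints in $Q$. Push each horizontal edge at a level in $[-r,r]$ up to level $r+1$, and cancel backtracks. Apart from initial and final segments in $Q$, the path now consists of paths in the half-spaces $X\times[r+1,\infty)$ and $X\times(-\infty,-r-1]$, and of segments $\{p\}\times[-r-1,r+1]$ with $|p|>r$. Slide each such segment along a geodesic until $|p|=r+1$, at the cost of adding paths in the half-spaces. Each half-space is simply connected and has connected intersection with $Q$, so the remaining subpaths can be moved into $Q$.
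\end{proof}

\begin{Lemma}\label{amalgam}
Suppose that a presentation complex splits along a rose. If the vertex spaces are Tucker, then so is $X$. If they are effectively Tucker and both vertex groups have computably bounded distortion, then $X$ is effectively Tucker.
\end{Lemma}

\begin{proof}
Let $F=V(r)$, and let $X'$ be the union of the finitely many vertex spaces that meet $F$. In each such vertex space $Z$, choose $Q_Z$ absorbing $F\cap Z$. The union $Q$ of the $Q_Z$ is connected and contains all edges meeting $F$.

Take a path in $X-F$ with endpoints in $Q$. Since $X$ is obtained from $X'$ by attaching simply connected complexes that miss $F$ along trees, we may assume that the path lies in $X'$. Cut it into subpaths that lie in successively adjacent vertex spaces of $X'$. Allowing constant subpaths, we may assume that the first and last of these spaces $Z$ contain the corresponding endpoint in $Q_Z$.

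Each cutting point lies in an edge space $Z\cap Z'$. This edge space separates $X$, and $X(r)$ is connected and meets both $Z$ and $Z'$, so the edge space meets $F$. The cutting point is therefore joined in $(Z\cap Z')-F$ to an endpoint of an edge of $Z\cap Z'$ that meets $F$. That vertex lies in $Q_Z\cap Q_{Z'}$. After inserting these detours, each subpath has both endpoints in its own $Q_Z$ and can be moved into $Q_Z$. So $Q$ absorbs $F$.

If the distortion is computably bounded, then so is the diameter of $F\cap Z$ in $Z$. In the effective case we may then take each $Q_Z$ to be a ball of computable radius about a point of $F$.
\end{proof}

\section{A Winding Path in a Bestvina--Brady Group}

Call a path in a flag complex \emph{induced} if it is embedded and is a full subcomplex. An \emph{elementary extension} of a simply connected flag complex $L'$ is a complex $L''$ obtained by coning off an induced path $\Theta\subset L'$ of positive length with a new vertex. Then $L''$ is again flag and simply connected. Since $\Theta$ is full both in $L'$ and in the cone, $Y_{L''}$ splits along the rose $Y_\Theta$. In particular, $X_{L''}$ is grown from $X_{L'}$.

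Let $L_0$ be the strip with vertices $v_0,\dots,v_7$ and triangles $\tau_i=\{v_{i-1},v_i,v_{i+1}\}$ for $1\le i\le6$. It is obtained from $\tau_1$ by elementary extensions along edges. Put $x=v_0$ and $y=v_7$, and define edge paths
$$\eta=(v_0,v_1,\dots,v_7),\qquad m_1=(v_0,v_1,v_2,v_0),\qquad m_2=(v_7,v_5,v_6,v_7),$$
$$\omega=\eta\, m_2\,\eta^{-1}m_1\,\eta .$$
Thus $\omega$ runs from $x$ to $y$, winding first around $\tau_6$ and then around $\tau_1$. A \emph{level function} is a map $\lambda$ from the vertices to $\{0,\dots,4\}$ that changes by at most $1$ along each edge. Give $L_0$ the level function $\lambda(v_i)=\lceil i/2\rceil$. We enlarge $L_0$ so that $\omega$ can be straightened to a geodesic without crossing $\tau_1$ or $\tau_6$.

\begin{Lemma}\label{complex}
There are a complex $L$, obtained from $L_0$ by elementary extensions, an extension of $\lambda$ to a level function on $L$, and a path $\Lambda=(x=x_0,x_1,x_2,x_3,x_4=y)$ in $L$ with $\lambda(x_i)=i$, such that $\Lambda$ is homotopic to $\omega$ relative to its endpoints in the complement of the interiors of $\tau_1$ and $\tau_6$.
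\end{Lemma}

\begin{proof}
Let $(a_0,\dots,a_k)$ be a path from $x$ to $y$ without backtracks. Cone off the edge $(a_0,a_1)$ with a vertex $b_1$. For $i=2,\dots,k$ in turn, cone off $(b_{i-1},a_{i-1},a_i)$ with a vertex $b_i$; this path is induced because $a_i\ne a_{i-2}$. Put $\lambda(b_i)=\lambda(a_{i-1})$. The path $(x,b_1,\dots,b_k,y)$ is embedded, and it is homotopic to the old path across the new triangles. If the old path was embedded, then the new one is induced. Removing the backtracks from $\omega$ and doing this twice, we obtain an induced path.

Suppose that this path has a subpath of length $3$ whose levels differ by at most $2$. Cone it off with a vertex whose level is within $1$ of all of them, and reroute the path through that vertex. The path becomes shorter and remains induced. When this is no longer possible, $\lambda$ is strictly monotone on every subpath of length $3$, and hence on the whole path.
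\end{proof}

Fix such an $L$ and write $H=H_L$. Let $C=H_\Lambda$, the free group on the edge generators $u_i=x_{i-1}x_i^{-1}$ for $1\le i\le 4$. The map $v\mapsto x_{\lambda(v)}$ defines a height-preserving retraction $A_L\to A_\Lambda$. It restricts to a retraction
\begin{equation}\label{retraction}
H\to C
\end{equation}
that sends each edge generator to some $u_i^{\pm1}$ or to $1$. For $h\ge1$, let
$$g_h=u_1^hu_2^hu_3^hu_4^h=x^hy^{-h},$$
and let $\gamma_h$ be the path in $X_L$ from $1$ to $g_h$ labeled $u_1^hu_2^hu_3^hu_4^h$.

\begin{Lemma}\label{H Tucker}
$X_L$ is effectively Tucker.
\end{Lemma}

\begin{proof}
The cone on a path is obtained from a triangle by elementary extensions along edges, and $L$ is obtained from a triangle by elementary extensions. So we can start from the plane and apply Lemma~\ref{amalgam} repeatedly. At each stage the vertex groups have the form $H_{L'}=H_{L''}\cap A_{L'}$ with $L'$ full in $L''$. Membership in them is decidable, so their distortion is computable.
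\end{proof}

The next lemma says that $g_h$ behaves like a free letter with respect to short elements. It is a quantitative big powers lemma in the spirit of Baumslag \cite{Baumslag}.

\begin{Lemma}\label{big powers}
Suppose that $a_0g_h^{\epsilon_1}a_1\cdots g_h^{\epsilon_k}a_k=1$ in $A_L$, where $k\ge1$, $\epsilon_i=\pm1$ and $\sum\|a_i\|<h$. Then there is an $i$ with $0<i<k$, $a_i=1$ and $\epsilon_{i+1}=-\epsilon_i$.
\end{Lemma}

\begin{proof}
Suppose not. For $s\in\{x,y\}$, let $Z_s$ be the subgroup generated by $s$ and its neighbors. The level function shows that the stars of $x$ and $y$ are disjoint and are not joined by an edge. Hence $\langle Z_x,Z_y\rangle=Z_x*Z_y$.

Write $g_h^{\epsilon_i}=s_i^ht_i^{-h}$ with $\{s_i,t_i\}=\{x,y\}$, and call the subwords $s_i^h$ and $t_i^{-h}$ \emph{blocks}. For every $i$ with $t_i=s_{i+1}$ and $a_i\in Z_{t_i}$, replace $t_i^{-h}a_is_{i+1}^h$ by $a_i$. Such an $a_i$ is non-trivial by assumption. The first and last blocks survive. We claim that
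\begin{itemize}
\item[($\dagger$)] if two consecutive surviving blocks are powers of the same letter $s$, then the element $b$ between them is not in $Z_s$.
\end{itemize}
If the blocks are $t_i^{-h}$ and $s_{i+1}^h$, this holds because they were not removed. Otherwise they are $s_i^h$ and $t_j^{-h}$, and $j>i$ because $s_i\ne t_i$. Then $b=a_i\cdots a_{j-1}$ is a non-empty alternating product of non-trivial elements of $Z_x$ and $Z_y$, beginning in $Z_{t_i}$. So $b\notin Z_{s_i}$.

Spell each $a_i$ geodesically and take a van Kampen diagram for the resulting word over the standard presentation of $A_L$. Its corridors pair each letter with an inverse letter. Two pairs can be linked only if their generators are distinct and adjacent. The subword between paired letters $s^{\pm1}$ represents an element of $Z_s$.

Fewer than $h$ letters lie outside the blocks, so every block has a letter paired with a letter of another block. Choose such a pair as close together as possible. No two such pairs are linked, so no whole block lies between the chosen letters. They therefore lie in consecutive blocks that are powers of the same letter $s$, and $s^pbs^q\in Z_s$ for some $p$ and $q$. This contradicts ($\dagger$).
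\end{proof}

We now show that $\gamma_h$ winds. The proof uses the scaled copies of $L$ in $X_L$ from \cite{BB}.

\begin{Lemma}\label{winding}
There is a constant $c_0$ with the following property. For every $h\ge1$ there is a set $K=\{\sigma_1,\sigma_2\}$ of open 2-cells of $X_L$, having $1$ and $g_h$ respectively as vertices, and an epimorphism $\psi:\pi_1(X_L\setminus K,1)\to S_3$ such that, for each edge loop $\beta$ of length less than $h/c_0$:
\begin{enumerate}
\item if $\beta$ is based at $1$, then $\psi(\beta)\in\langle(2\,3)\rangle$;
\item if $\beta$ is based at $g_h$, then $\psi(\gamma_h\beta\gamma_h^{-1})\in\langle(2\,3)\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Define $\iota:L\to X_L$ as follows. A vertex $v$ goes to $x^hv^{-h}$, and an edge $(v,w)$ goes to the path labeled $(vw^{-1})^h$. A triangle $\tau=\{a,b,c\}$ goes to the flat triangle of side $h$ spanned by the vertices $x^ha^{-i}b^{-j}c^{-k}$ with $i,j,k\ge0$ and $i+j+k=h$. Its 2-cells are lifts of the two 2-cells of $Y_\tau$.

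Let $\sigma_1$ be the 2-cell of $\iota(\tau_1)$ at the corner $\iota(x)=1$, and let $\sigma_2$ be the 2-cell of $\iota(\tau_6)$ at the corner $\iota(y)=g_h$. The images of the other triangles miss $K$. So by Lemma~\ref{complex}, the path $\gamma_h=\iota(\Lambda)$ is homotopic to $\iota(\omega)$ in $X_L\setminus K$.

Let $\Pi_1$ and $\Pi_2$ be the planes covering $Y_{\tau_1}$ and $Y_{\tau_6}$ that contain $\sigma_1$ and $\sigma_2$. The complex $Y_{L_0}$ splits along the circle of the edge $(v_5,v_6)$. The edge space through $x^hv_6^{-h}$ is a line $\mathcal L\subset\Pi_2$ that cuts $X_{L_0}$ into two subcomplexes $X^1$ and $X^2$, grown from $\Pi_1$ and $\Pi_2$ respectively. By \eqref{grown}, the group $\pi_1(X^i\setminus\{\sigma_i\})$ is infinite cyclic, generated by $\iota(m_i)$. The path $\iota(\eta)$ is a path in $X^1$ followed by a path in $X^2$. Van Kampen's theorem and \eqref{grown} now show that $\pi_1(X_L\setminus K,1)$ is freely generated by
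$$\mu_1=\iota(m_1)\qquad\text{and}\qquad\mu_2=\iota(\eta m_2\eta^{-1}).$$
Put $\psi(\mu_1)=(2\,3)$ and $\psi(\mu_2)=(1\,2)$. Then
$$\psi\big(\gamma_h\,\iota(m_2)\,\gamma_h^{-1}\big)=\psi\big(\iota(\omega m_2\omega^{-1})\big)=\psi(\mu_2\mu_1\mu_2\mu_1^{-1}\mu_2^{-1})=(2\,3).$$
It remains to show that short loops at $1$ and at $g_h$ are homotopic in $X_L\setminus K$ to edge loops in $X^1$ and $X^2$ respectively. For this we measure distance in $A_L$.

Consider one elementary extension $L'\subset L''$ along $\Theta$ in the construction of $L$ from $L_0$. Let $\beta$ be an edge loop in $X_{L''}$ that stays within $\rho$ of its basepoint $p\in\{1,g_h\}$. Each excursion of $\beta$ out of $X_{L'}$ runs from a vertex $a$ to a vertex $ac$, where $c\in H_\Theta$ and $\|c\|\le2\rho$. It is homotopic, missing $K$, to any path with the same endpoints in the tree on $aH_\Theta$.

Let $1=p_0,p_1,\dots,p_l=c$ be the prefixes of a geodesic word for $c$, and let $k_j$ be the height of $p_j$. For fixed $j$, the vertices $ap_j\theta^{-k_j}$, with $\theta$ a vertex of $\Theta$, are joined in the tree by paths labeled $(\theta\theta'^{-1})^{k_j}$. These paths stay within $|k_j|\le2\rho$ of $ap_j$. If $p_{j+1}=p_j\theta^{\pm1}$, then $p_j\theta^{-k_j}=p_{j+1}\theta^{-k_{j+1}}$. So the tree contains a path from $a$ to $ac$ that stays within $5\rho$ of $p$.

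Let $e$ be the number of extensions, and put $c_0=2\cdot5^e$. It follows that a loop at $p$ of length less than $h/c_0$ is homotopic in $X_L\setminus K$ to an edge loop in $X_{L_0}$ whose vertices are at distance less than $h$ from $p$. Every vertex of $\mathcal L$ has exponent sum $h$ in $x$ and $0$ in $y$, so it is at distance at least $h$ from both $1$ and $g_h$. Thus the loop misses $\mathcal L$, and it lies in whichever of $X^1$ and $X^2$ contains $p$.
\end{proof}

\section{Adding Shortcuts}

Fix a deterministic Turing machine $M$ whose inputs are positive integers written in unary. Let $D$ be the set of inputs on which it halts, and let $T(r)$ be its running time on $r\in D$. For $r\in D$, put
$$h(r)=2^{32^{k}},\qquad\text{where } k=2^r3^{T(r)}.$$
Then $h$ is injective, $h(r)>2^r$, $h(r)^{1/32}\ge T(r)$, and
\begin{equation}\label{gap}
h(r')<h(r)\quad\text{implies}\quad h(r')\le h(r)^{1/32}.
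\end{equation}

For $r\in D$, let $z_r=g_{h(r)}$. For $r\in\Z\setminus D$, let $z_r$ be a new letter. Let $H^+$ and $C^+$ be the free products of $H$ and $C$ with the free group on the new letters. A \emph{$z$-word} is a word in the edge generators of $H$, the letters $z_r$ for $r\in\Z$, and their inverses. Call $z_r$ \emph{$N$-large} if $r\notin D$ or $h(r)>4N^2$, and \emph{$N$-small} otherwise.

\begin{Lemma}\label{separation}
Let $W$ be a $z$-word with at most $N$ letters that is trivial in $H^+$. Then $W$ is trivial in the free product of $H$ with the free group on the $N$-large letters, where the $N$-small letters are evaluated in $H$.
\end{Lemma}

\begin{proof}
By induction on the length of $W$, it suffices to show that if $W$ contains an $N$-large letter, then it has a subword $z^{\epsilon}Uz^{-\epsilon}$ with $z$ an $N$-large letter and $U$ trivial in $H^+$. If $W$ contains some $z_r$ with $r\notin D$, this follows from the normal form theorem for free products. Otherwise, let $h>4N^2$ be the largest value of $h(r)$ among the letters of $W$. By \eqref{gap}, the letters other than $g_h^{\pm1}$ have total length at most $2N\sqrt h<h$ in $A_L$. Now apply Lemma~\ref{big powers}.
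\end{proof}

We next embed $C$ in a group in which the $z_r$ are short and there are no other shortcuts. Prescribing the metric on a subgroup is an idea of Ol'shanskii \cite{Olshanskii}. To control the word problem we use a variant of the wreath product embedding of Neumann and Neumann \cite{NN}.

\begin{Prop}\label{B}
There are a finitely presented group $B\ge C$, with $u_1,\dots,u_4$ among its generators, and an integer $\kappa\ge1$ such that:
\begin{enumerate}
\item[(B1)] $|z_r|_B\le\kappa r$ for all $r\in D$.
\item[(B2)] Each $c\in C$ with $|c|_B\le n$ is a product of at most $\kappa n$ of the elements $u_i^{\pm1}$ and $z_r^{\pm1}$ with $r\in D$ and $r\le\kappa n$.
\item[(B3)] The Dehn function of $B$ is $\preceq n^{d_0}$, where $d_0$ does not depend on $M$.
\item[(B4)] The Cayley complex of $B$ is effectively Tucker.
\end{enumerate}
\end{Prop}

\begin{proof}
We consider permutations of the set of triples $(c,i,j)\in C^+\times\Z\times\Z$, acting on the right. Identify $g\in C^+$ with the permutation that sends $(c,0,0)$ to $(cg,0,0)$ and fixes all other triples. Define three more permutations by
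$$s:(c,i,j)\mapsto(c,i+1,j),\qquad t:(c,0,j)\mapsto(c,0,j+1),$$
$$q:(c,i,j)\mapsto(cz_i,i,j)\quad\text{for } j\ge0,$$
where triples that are not mentioned are fixed. Let $B_0=\langle u_1,\dots,u_4,s,t,q\rangle$.

With $q_r=s^rqs^{-r}$, we have $z_r=q_rt^{-1}q_r^{-1}t$. This gives (B1) for $B_0$. Suppose that a word of length $n$ represents $c\in C$. Following the triple $(1,0,0)$ through the word writes $c$ as a product of at most $n$ elements $u_i^{\pm1}$ and $z_r^{\pm1}$ with $|r|\le n$. Killing the letters $z_r$ with $r\notin D$ gives (B2) for $B_0$.

We now solve the word problem of $B_0$. A word of length $n$ is trivial if and only if it fixes every triple $(1,i,j)$. Following one triple produces a $z$-word with at most $n$ letters in the generators of $C^+$. By Lemma~\ref{separation}, it is trivial if and only if it becomes freely trivial when its $n$-small letters are written out in the $u_k$. If $z_r$ is $n$-small then $T(r)\le n$, so the $n$-small letters and their values can be found by running $M$ for $n$ steps.

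Whether $(1,i,j)$ is fixed does not depend on $j$ in either of the ranges $j>n$ and $j<-n$. It also does not depend on $i$ in the range $|i|>4n^2+n$. Indeed, there $t$ and the $u_k$ act trivially, all the letters $z_r$ that occur are $n$-large, and changing $i$ only translates their indices. So only $O(n^3)$ triples need to be checked. The word problem is therefore solvable in polynomial time, with degree independent of $M$.

By Theorem~\ref{bors}, $B_0$ is an undistorted subgroup of a finitely presented group $B_1$ satisfying (B3). Include $u_1,\dots,u_4$ among its generators, and let $B=B_1\times\Z$. Then (B1)--(B3) hold, and (B4) is Lemma~\ref{product}.
\end{proof}

\begin{Def}
Let $G=G_M=H*_CB$, presented by the union of the presentations of $H$ and $B$ along the generators $u_1,\dots,u_4$. Let $X$ be its Cayley complex.
\end{Def}

The presentation complex splits along a rose, so $X$ is grown from the copy of $X_L$ through $1$. The map \eqref{retraction} extends to a retraction $G\to B$ that does not increase word length. Hence
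\begin{equation}\label{isometric}
|b|_B=|b|_G\qquad\text{for all } b\in B.
\end{equation}
From now on, all $z$-words involve only letters $z_r$ with $r\in D$.

\begin{Prop}\label{Dehn}
The Dehn function of $G$ is $\preceq n^d$, where $d$ does not depend on $M$.
\end{Prop}

\begin{proof}
Let $w$ be a null word of length $n$, and partition it into single letters. Suppose that $w$ is partitioned into at least two subwords, each representing an element of $H\cup B$. By the normal form theorem for amalgams, some two adjacent subwords represent elements of a common factor, and we merge them. After $n-1$ merges we reach $w$.

To each subword $U$ that occurs in this process we assign a word $U^\sharp$ for the same element.
\begin{itemize}
\item If $U$ represents an element of $C$, let $U^\sharp$ be a $z$-word given by \eqref{isometric} and (B2). We take $w^\sharp$ to be empty.
\item If $U$ represents an element of $B\setminus C$, let $U^\sharp$ be a geodesic word in $B$.
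\item If $U$ represents an element of $H\setminus C$, then it is either an edge generator or a merge $U_1U_2$ of two subwords representing elements of $H$. Let $U^\sharp$ be $U$ or $U_1^\sharp U_2^\sharp$ accordingly.
\end{itemize}
By induction, $U^\sharp$ has at most $\kappa$ times as many letters as $U$, and every $z_r$ in it has $r\le\kappa n$. We regard $U^\sharp$ as a word in the generators of $G$ by reading $z_r$ as a fixed geodesic word $\zeta_r$ in $B$. This has length at most $\kappa^2n$ by (B1).

For a single letter $U$, the word $U(U^\sharp)^{-1}$ has bounded area. So it suffices to bound the area of $W=U_1^\sharp U_2^\sharp(U^\sharp)^{-1}$ for each merge $U=U_1U_2$. If the merge takes place in $B$, then $W$ is a word in $B$ of length $O(n^2)$, and (B3) applies.

If the merge takes place in $H$, then $W$ is a $z$-word with at most $N=2\kappa n$ letters that is trivial in $H$. For each $N$-small letter $z_r$, replace $\zeta_r$ by the label of $\gamma_{h(r)}$. Each replacement is a relation in $B$ of length $O(n^2)$. The resulting word has at most $16N^3$ edge generators outside the remaining subwords $\zeta_r^{\pm1}$. By Lemma~\ref{separation}, it can be reduced to the empty word by deleting null subwords in the generators of $H$ and freely canceling pairs $\zeta_r^{\epsilon}\zeta_r^{-\epsilon}$. By Theorem~\ref{dison}, this costs area $O(N^{12})$.
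\end{proof}

\section{Main Theorem}

A $z$-word determines a path from $1$ in $X_L$, obtained by reading each $z_r$ as the label of $\gamma_{h(r)}$.

\begin{Lemma}\label{excursions}
Let $\alpha$ be an edge path of length $n$ in $X$ from $1$ to a vertex of $X_L$. Then there is a $z$-word with at most $\kappa n$ letters, involving only $z_r$ with $r\le\kappa n$, whose path is homotopic to $\alpha$ relative to its endpoints by a homotopy that meets no open 2-cell of $X_L$.
\end{Lemma}

\begin{proof}
The complex $X$ is obtained from $X_L$ by attaching simply connected complexes along the trees on the cosets of $C$. An excursion of $\alpha$ of length $l$ into one of these complexes is labeled by a word for some $c\in C$, and $|c|_B\le l$ by \eqref{isometric}. It is homotopic in that complex to the path of the $z$-word for $c$ given by (B2).
\end{proof}

\begin{Prop}\label{lower}
If $f$ is an extrinsic tame filling function for the given presentation of $G$, then for all but finitely many $r\in D$,
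$$T(r)\le h(r)^{1/32}<\kappa\big(2f(\kappa r+2)+3\big).$$
\end{Prop}

\begin{proof}
Let $h=h(r)$, which we may assume to be large, and take $K$ and $\psi$ from Lemma~\ref{winding}. By \eqref{grown}, we may regard $\psi$ as an epimorphism $\pi_1(X\setminus K,1)\to S_3$. By (B1), the cells of $K$ lie in $X(\kappa r+1)$. So by Lemma~\ref{short loops}, it suffices to show that $\psi$ maps every edge loop at $1$ of length at most $h^{1/32}/\kappa$ into $\langle(2\,3)\rangle$.

By Lemma~\ref{excursions}, we may assume that the loop is the path of a $z$-word with at most $h^{1/32}$ letters. Write out all letters $z_j$ with $h(j)<h$ in terms of the $u_i$. By \eqref{gap}, this gives a $z$-word $W$ with at most $\ell=4h^{1/16}$ letters, involving only $z_j$ with $h(j)\ge h$.

Let $\widehat H$ be the free product of $H$ with the free group on $\{z_j : h(j)\ge h\}$, and let $\Gamma$ be its Cayley graph. Map $\Gamma$ to $X_L$ by sending $z_j$-edges to translates of $\gamma_{h(j)}$. All of these letters are $N$-large for $N=h^{1/3}$. So by Lemma~\ref{separation},
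\begin{itemize}
\item[($\ddagger$)] the kernel of $\widehat H\to H$ has no non-trivial element of length at most $h^{1/3}$.
\end{itemize}
In particular, $W$ labels a loop in $\Gamma$. Let $\Gamma_0$ be the union of this loop and the edge from $1$ to $z_r$.

Each $z_j$-edge separates $\Gamma$. Hence the part of $\Gamma_0$ in any one coset of $H$ is connected, and $\pi_1(\Gamma_0,1)$ is generated by the fundamental groups of these parts, each joined to $1$ by any one path in $\Gamma_0$. Each part has at most $\ell$ edges, so its fundamental group, at any basepoint, is generated by loops of length at most $2\ell+1$. There are three cases.

Case 1: the coset is $H$. Use the basepoint $1$. Since $2\ell+1<h/c_0$, these loops map into $\langle(2\,3)\rangle$ by Lemma~\ref{winding}(1).

Case 2: the coset is $z_rH$. Use the basepoint $z_r$, joined to $1$ by the $z_r$-edge, which maps to $\gamma_h$. These loops map into $\langle(2\,3)\rangle$ by Lemma~\ref{winding}(2).

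Case 3: the coset is any other. By Theorem~\ref{dison}, the image in $X_L$ of each generating loop bounds a diagram of area $O(\ell^4)=O(h^{1/4})$. Suppose that this diagram uses $\sigma_1$ or $\sigma_2$. Following an edge path in the diagram to a corner of that cell, we find an element $p$ of the coset that has length $O(h^{1/4})$ in $\widehat H$ and maps to $1$ or to $g_h$. The coset is neither $H$ nor $z_rH$, so $p$ or $pz_r^{-1}$ contradicts ($\ddagger$). Hence these loops are trivial in $\pi_1(X_L\setminus K)$.

Thus $\pi_1(\Gamma_0,1)$ maps into $\langle(2\,3)\rangle$, and in particular so does $W$.
\end{proof}

\begin{Th}\label{main}
There is an integer $d$ with the following properties.
\begin{enumerate}
\item There is a finitely presented group with Dehn function $\preceq n^d$ that has an extrinsic tame filling function, but has none that is bounded above by a computable function.
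\item For every computable $\varphi:\N\to\N$ there is a finitely presented group with Dehn function $\preceq n^d$ that has a computable extrinsic tame filling function, and all of whose extrinsic tame filling functions $f$ satisfy $\varphi\preceq f$.
\end{enumerate}
\end{Th}

\begin{proof}
Take $d$ from Proposition~\ref{Dehn}. For every $M$, the Cayley complex of $G_M$ is Tucker by Lemma~\ref{H Tucker}, (B4) and Lemma~\ref{amalgam}. So $G_M$ has an extrinsic tame filling function by Proposition~\ref{upper}.

For (1), choose $M$ so that $D$ is undecidable. If some extrinsic tame filling function of $G_M$ had a computable upper bound, then by Proposition~\ref{lower} so would the running time $T$. This would decide $D$.

For (2), choose $M$ so that it halts on every input and $T(r)\ge\varphi(r)$. Proposition~\ref{lower} gives $\varphi\preceq f$ for every extrinsic tame filling function $f$. The function $h$ is now computable, so $H$ has computably bounded distortion in $G_M$ by Lemma~\ref{excursions}. The subgroup $B$ is undistorted by \eqref{isometric}. Hence $X$ is effectively Tucker by Lemma~\ref{amalgam}. The word problem is solvable by Proposition~\ref{Dehn}, so Proposition~\ref{upper} gives a computable extrinsic tame filling function.
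\end{proof}

\begin{Cor}\label{family}
There are finitely presented groups $P_1,P_2,\dots$ with equivalent Dehn functions, equivalent intrinsic diameter functions and equivalent extrinsic diameter functions, such that each $P_i$ has a computable extrinsic tame filling function $f_i$, and for $j>i$ no extrinsic tame filling function of $P_j$ is $\preceq f_i$.
\end{Cor}

\begin{proof}
Fix a machine that always halts, take the corresponding $B$, and let $J=B*_CB$. Both factors are retracts of $J$, so its Cayley complex is effectively Tucker by Lemma~\ref{amalgam}. Membership in $C$ is decidable in $B$ by (B2), so $J$ has solvable word problem.

The homomorphism $C\to\Z$ with $u_1\mapsto1$, $u_2\mapsto-1$ and $u_3,u_4\mapsto0$ kills every $z_r$. So by (B2), the vertex $p=u_1^{h(r)}$ has length at least $h(r)/\kappa$ in $B$, and hence in $J$. Consider the loop of length at most $2\kappa r$ that runs from $1$ to $z_r$ in one factor and returns in the other. For large $r$ it misses $p$. The vertex $p$ separates $1$ from $z_r$ in the edge space, so the Mayer--Vietoris sequence shows that the loop is not null-homologous in the complement of $p$. Every diagram for it therefore reaches $p$. Thus the extrinsic diameter function of $J$ is $\succeq2^n$, and so are its intrinsic diameter function and its Dehn function.

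Now consider the groups $G_M*J$, where $M$ always halts. The diameter functions of a free product are equivalent to the maxima of those of the factors, so here they are equivalent to those of $J$. The Dehn function of a non-trivial free product is equivalent to the superadditive closure of the maximum of those of the factors \cite{GS}. So its class does not depend on $M$ either.

Each $G_M*J$ has a computable extrinsic tame filling function, by Lemma~\ref{amalgam} and Proposition~\ref{upper}. The proof of Proposition~\ref{lower} uses only (B1) and (B2), and these persist when $B$ is replaced by its free product with $J$. So that proposition holds for $G_M*J$. Define $P_j=G_M*J$ inductively by choosing $M$ with $T(n)\ge n\big(n+\sum_{i<j}f_i(n^2)\big)$.
\end{proof}

\begin{remark}
Lemma~\ref{short loops} uses only that each 2-cell near the identity is joined to the basepoint of the diagram by a path that stays in a controlled ball. Our lower bounds therefore also hold for the weaker requirement, discussed at the end of \cite[Section 6]{Hayes}, that each vertex of each diagram be the endpoint of some extrinsically $f$-tame path.
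\end{remark}

\section{Groups with Linear Diameter Functions}

The question in \cite{Hayes} is raised especially for groups with linear diameter functions, and we have not settled that case. Our groups have polynomially bounded diameter functions, but the degree comes from Theorem~\ref{bors} and we have not tried to make it small. We leave open whether a tame combable group with linear intrinsic diameter function can fail to have a computable extrinsic tame filling function.

We have also not determined the optimal extrinsic tame filling function of $G_M$. When $M$ always halts, it is bounded below by Proposition~\ref{lower} and above by some computable function. It would be interesting to know exactly which functions occur as optimal extrinsic tame filling functions of groups with polynomially bounded Dehn function.

\end{document}
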